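# Tempered solutions and regular singularities of coherent $\mathcal D$-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a coherent $\mathcal D$-module has regular singularities along an involutive variety $V$ whenever its ind-sheaf of tempered solutions is regular along $V$. The module need not be holonomic, $V$ may be singular, and the statement is microlocal. This gives the converse of a theorem of Martins. It also determines what remains of the regularity conjecture of Kashiwara and Schapira for coherent modules: one implication always holds, and the other can fail.

*Mathematics Subject Classification:* 32C38, 35A27.
*Keywords:* coherent $\mathcal D$-modules, ind-sheaves, tempered solutions, Levi condition.

## 1. Introduction

In this paper, we show that regular singularities of a coherent $\mathcal D$-module are detected by its tempered holomorphic solutions. For holonomic modules, this was conjectured by M. Kashiwara and P. Schapira [KS4], and it was recently proved by Y. Ito and R. Sakamoto [IS]. For other modules, to our knowledge, only implications in the opposite direction have been available.

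### 1.1. Two notions of regularity

Let $X$ be a complex manifold with cotangent bundle $\pi:T^*X\to X$. For a coherent $\mathcal D_X$-module $\mathcal M$, we have the complex of ind-sheaves
$$\mathrm{Sol}^t(\mathcal M):=R\mathcal Hom_{\mathcal D_X}(\mathcal M,\mathcal O_X^t)$$
of tempered solutions. Its micro-support is the characteristic variety $\mathrm{Ch}(\mathcal M)$ [KS4].

A complex of ind-sheaves $F$ is *regular along $V$ at $p\in T^*X$* [KS4, Definition 4.9] if there exist

- a complex $F'$ isomorphic to $F$ near $\pi(p)$,
- a neighbourhood $U$ of $p$ in which $V$ is closed,
- a filtrant inductive system $(F_i)$ in some $D^{[a,b]}(\mathbb C_X)$,

such that
$$SS(F_i)\cap U\subset V,\qquad \mathrm{Hom}(G,F')\simeq\varinjlim_i\mathrm{Hom}(G,F_i),\tag{1.1}$$
functorially in $G\in D^b(\mathbb C_X)$ with compact support. It is called *regular* if it is regular along $SS(F)$ at every point.

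The second notion is algebraic ([KO], [KK]). Let $\mathcal E_X$ be the sheaf of microdifferential operators, and put $\mathcal M^\mu:=\mathcal E_X\otimes_{\pi^{-1}\mathcal D_X}\pi^{-1}\mathcal M$. For a conic involutive analytic set $V$, put
$$\mathcal J_V:=\{P\in\mathcal E_X(1)\mid \sigma_1(P)|_V=0\}.$$
We say that $\mathcal M$ has *regular singularities along $V$* at a non-zero covector $p$ if $\mathcal M^\mu_p$ has an $\mathcal E_X(0)_p$-lattice stable under $\mathcal J_{V,p}$. This is the Levi condition for systems. For example, along $\{\xi_s=0\}$ it holds for $\partial_s^2$ and fails for $\partial_s^2-\partial_t$.

### 1.2. The holonomic case

Kashiwara and Schapira conjectured that a holonomic module $\mathcal M$ is regular if and only if $\mathrm{Sol}^t(\mathcal M)$ is regular [KS4, Conjecture 6.4]. The difficult implication is "if". It was proved by A. R. Martins for curves [Ma1], and by Ito and Sakamoto in any dimension [IS].

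The proof in [IS] works at the zero section and uses the constructibility of the solution complex. It shows that the tempered and the ordinary solution complexes coincide. This coincidence already fails for the equation $\partial_su=0$ on $\mathbb C^2$, which is regular in both senses.

### 1.3. The non-holonomic case

For a single hyperbolic operator of constant multiplicity, the Levi condition is equivalent to $C^\infty$ well-posedness ([FS], [Ch]). For general systems, regular singularities are known to be sufficient for well-posedness [DT] and for the propagation of tempered solutions [KMS]. Martins proved that $\mathrm{Sol}^t(\mathcal M)$ is regular along an involutive manifold $V$ if $\mathcal M$ has regular singularities along $V$ [Ma2]. (See [Sak] for a refinement.) Our problem is the converse.

### 1.4. Main results

**Theorem 1.1.** *Let $\mathcal M$ be any coherent $\mathcal D_X$-module, and let $p$ be a non-zero covector. Let $V$ be any conic involutive analytic set defined near $\mathbb C^*p$. If $\mathrm{Sol}^t(\mathcal M)$ is regular along $V$ at each point of $\mathbb C^*p$, then $\mathcal M$ has regular singularities along $V$ at $p$.*

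The set $V$ may be singular, and it may be larger than $\mathrm{Ch}(\mathcal M)$. For holonomic $\mathcal M$ and $V=\mathrm{Ch}(\mathcal M)$, this is a microlocal form of the implication proved in [IS]. At the zero section we have the following.

**Theorem 1.2.** *Let $\mathcal M$ be any coherent $\mathcal D_X$-module, and let $V\subset T^*X$ be a closed conic involutive analytic set. Suppose that $\mathrm{Sol}^t(\mathcal M)$ is regular along $V$ at $(x;0)$. Then $\mathcal M$ has a good filtration near $x$ such that $\mathrm{gr}\,\mathcal M$ is annihilated by the ideal of $V$.*

Taking $V=\mathrm{Ch}(\mathcal M)$, we remove holonomicity from the conjectured implication.

**Corollary 1.3.** *If $\mathcal M$ is coherent and $\mathrm{Sol}^t(\mathcal M)$ is regular, then $\mathcal M$ locally has a good filtration for which the annihilator of $\mathrm{gr}\,\mathcal M$ is a radical ideal.* □

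The two theorems turn the result of Martins into an equivalence. For instance, Theorem 1.2 and [Ma2], [Sak] give the following.

**Corollary 1.4.** *Let $X\to Y$ be a submersion. For a coherent $\mathcal D_X$-module $\mathcal M$, the complex $\mathrm{Sol}^t(\mathcal M)$ is regular along $X\times_YT^*Y$ if and only if $\mathcal M$ is locally generated by a coherent $\mathcal O_X$-submodule stable under the vertical vector fields.* □

For singular $V$, there is no such equivalence in general.

**Proposition 1.5.** *Let $\mathcal M=\mathcal D/\mathcal D(\partial_{x_1}\partial_{x_2}-\partial_t)$ on $\mathbb C^3$. The annihilator of $\mathrm{gr}\,\mathcal M$ for the standard filtration is radical, but $\mathrm{Sol}^t(\mathcal M)$ is not regular.*

### 1.5. Outline of the proof

It is enough to find a stable lattice for each $P\in\mathcal J_V$ separately. We add a variable $s$ and replace $P$ by $\partial_s+P$, whose symbol defines a smooth hypersurface. We then use only one consequence of (1.1). If a constructible complex is microlocally orthogonal to all sheaves micro-supported in $V$, then the associated tempered microfunction solutions vanish.

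We apply this at general points of the components of $\mathrm{Ch}(\mathcal M)$. On a non-Lagrangian component, we test with $s^{\alpha-1}$ on a bicharacteristic and take a residue in $\alpha$. On a Lagrangian component, we test with a region bounded by a Stokes curve. An induction on the codimension finishes the proof.

## 2. Preliminary

### 2.1. Notation and words

We follow [KS1] for sheaves, and [SKK], [Sch], [Ka], [Bj] for $\mathcal D$-modules and $\mathcal E$-modules. We put $n:=\dim X$. Let $\dot T^*X$ be the complement of the zero section, and let $\omega$ be the canonical $1$-form. The variable dual to a coordinate $s$ is denoted by $\xi_s$. Analytic sets are reduced, and for them *conic* means $\mathbb C^*$-invariant. Such a set is *involutive* if its ideal is closed under the Poisson bracket.

Let $f:\mathbb C\times X\to X$ be the projection, and let $\iota:X\to X\times\mathbb C$ be the inclusion of $X\times\{0\}$. For coherent $\mathcal M$, we have [KS3, §7.4]
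$$\mathrm{Sol}^t(f^*\mathcal M)\simeq f^{-1}\mathrm{Sol}^t(\mathcal M),\qquad \mathrm{Sol}^t(\iota_\dagger\mathcal M)\simeq\iota_*\mathrm{Sol}^t(\mathcal M)[-1].\tag{2.1}$$
The functors $f^{-1}$ and $\iota_*$ can be applied term by term to a system $(F_i)$ as in (1.1). (See [KS4, §3] and [Ma2, §3].) Hence they transform regularity along $V$ into regularity along $T^*_{\mathbb C}\mathbb C\times V$ and $V\times T^*_0\mathbb C$, respectively, at the corresponding points.

### 2.2. Bounded operators

Fix $p\in\dot T^*X$, and put $E:=\mathcal E_{X,p}$ and $E(m):=\mathcal E_X(m)_p$. The ring $E(0)$ is Noetherian. A *lattice* of a finitely generated $E$-module $N$ is a finitely generated $E(0)$-submodule which generates $N$.

**Definition 2.1.** An operator $P\in E(1)$ is *bounded* on $N$ if each $u\in N$ is annihilated by an operator $P^k+\sum_{j<k}C_jP^j$ with $C_j\in E(0)$.

**Lemma 2.2.**

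1. *$P$ is bounded on $N$ if and only if $N$ has a $P$-stable lattice. In that case, every lattice is contained in a $P$-stable one. The condition depends only on $\sigma_1(P)$, and it is enough to check Definition 2.1 on generators.*
2. *The modules on which $P$ is bounded are closed under submodules, quotients and extensions.*
3. *Let $V$ be involutive. If each $P\in\mathcal J_{V,p}$ is bounded on $N$, then $N$ has a lattice stable under $\mathcal J_{V,p}$.*

**Proof.** We have $[P,E(m)]\subset E(m)$. If generators $u_i$ satisfy monic equations, then $\sum_{i,j}E(0)P^ju_i$ is a $P$-stable lattice. If $L$ is a $P$-stable lattice, so are the lattices $E(m)L$, and they exhaust $N$. By the Noetherian property, we obtain (1). The claim (2) holds because a product of monic operators is monic.

For (3), write $\mathcal J_{V,p}=E(0)+\sum_{i=1}^rE(0)P_i$. Because $[P_i,P_j]\in\mathcal J_{V,p}$, the ring $R$ generated by $\mathcal J_{V,p}$ is $\sum E(0)P_1^{k_1}\cdots P_r^{k_r}$. Choose lattices $L\subset L_r\subset\cdots\subset L_1$ such that $L_i$ is $P_i$-stable. Then $RL\subset L_1$, and hence $RL$ is a lattice. □

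For a coherent $\mathcal E_X$-module $\mathcal N$, let $\mathcal N^{(d)}$ be the largest coherent submodule whose support has codimension at least $d$. We define $\mathcal M^{(d)}$ similarly for $\mathcal D_X$-modules, using characteristic varieties. Both filtrations come from the biduality spectral sequence ([Ka], [Bj]). Hence $(\mathcal M^{(d)})^\mu=(\mathcal M^\mu)^{(d)}$ by flatness. Moreover, if $\mathcal N=\mathcal N^{(d)}$, then
$$\mathcal N^{(d+1)}=\mathrm{Ker}\bigl(\mathcal N\to\mathcal Ext^d(\mathcal Ext^d(\mathcal N,\mathcal E_X),\mathcal E_X)\bigr).\tag{2.2}$$

The next lemma is a form of the maximality argument of Gabber and Kashiwara. (See [KK, Chapter I] and [Bj, Appendix IV].)

**Lemma 2.3.** *Let $\mathcal N=\mathcal N^{(d)}$, and let $P$ be a section of $\mathcal E_X(1)$ near $p$. Suppose that $P$ is bounded on $\mathcal N$ at a dense set of points of each $d$-codimensional component of $\mathrm{Supp}\,\mathcal N$. Then $P$ is bounded on $(\mathcal N/\mathcal N^{(d+1)})_p$.*

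**Proof.** Take a coherent lattice $\mathcal L$ near $p$, and put $\mathcal L_k:=\sum_{j\le k}\mathcal E_X(0)P^j\mathcal L$. The quotients $\mathcal L_{k+1}/\mathcal L_k$ are coherent over $\mathcal E_X(0)/\mathcal E_X(-1)$. Their supports decrease, and they eventually miss any given point at which $P$ is bounded. After shrinking the neighbourhood, we can therefore fix $k$ such that $\mathcal L_{j+1}/\mathcal L_j$ is supported in codimension at least $d+1$ for all $j\ge k$. Put $L_j:=\mathcal L_{j,p}$.

If $Q$ is a finitely generated $E(0)/E(-1)$-module supported in codimension at least $c$, then $\mathrm{Ext}^i_{E(0)}(Q,E(0))=0$ for $i\le c$. Apply this to $L_j/E(-1)L_j$. By Nakayama's lemma, $\mathrm{Ext}^i(L_j,E(0))=0$ for $i<d$. Thus we have biduality morphisms $L_j\to L_j^{**}$, where $L^*:=\mathrm{Ext}^d(L,E(0))$.

Apply the same vanishing to $L_{j+1}/L_j$. We obtain $L_j^*\simeq L_k^*$, and hence $L_k^{**}\simeq L_j^{**}$, for $j\ge k$. So the morphism in (2.2) sends every $L_j$ into the image of the finitely generated module $L_k^{**}$. The images of the $L_j$ in $(\mathcal N/\mathcal N^{(d+1)})_p$ therefore stabilize to a $P$-stable lattice. □

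### 2.3. Tempered microlocalization

For an $\mathbb R$-constructible complex $G$, put
$$T(G):=T\mu hom(G,\mathcal O_X)\in D^b(\pi^{-1}\mathcal D_X).$$
It is $\mathbb R_{>0}$-conic and supported in $SS(G)$. We recall the following results of E. Andronikof [An]. (See also [KMS] and [Pr]. The assertions on $\mu hom$ are in [KS1, §4.4, §7.2].)

**(T1)** We have $R\pi_*T(G)\simeq T\mathcal Hom(G,\mathcal O_X)$ and $R\pi_!T(G)\simeq D'G\otimes\mathcal O_X$, where $D'G=R\mathcal Hom(G,\mathbb C_X)$.

**(T2)** In coordinates, let $p=(x;\xi)$ with $\xi\ne0$. Let $U$ range over the bounded subanalytic open neighbourhoods of $x$. Let $\Gamma$ range over the closed convex polyhedral cones with non-empty interior such that $\mathrm{Re}\langle\xi,\cdot\rangle>0$ on $\Gamma\setminus\{0\}$. Put $G_{U,\Gamma}:=(G_U*\mathbb C_\Gamma)_U$, where $*$ denotes convolution. Then
$$H^jT(G)_p\simeq\varinjlim\mathrm{Hom}(G_{U,\Gamma},\mathcal O_X^t[j]),\qquad H^j\mu hom(G,F)_p\simeq\varinjlim\mathrm{Hom}(G_{U,\Gamma},F[j])$$
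for $F\in D^b(\mathbb C_X)$. The first isomorphism is induced by $\mathcal D$-linear morphisms of complexes.

**(T3)** The action of $\mathcal D_{X,x}$ on each $H^jT(G)_p$ extends to the ring $\mathcal E^{\mathbb R,f}_{X,p}\supset\mathcal E_{X,p}$ of tempered microlocal operators.

**(T4)** Let $\chi:(T^*X,p)\to(T^*X',p')$ be a complex contact transformation with a quantization $\mathcal E_{X,p}\simeq\mathcal E_{X',p'}$. There is an equivalence $\Phi:D^b(X;p)\simeq D^b(X';p')$ which preserves $\mathbb R$-constructibility and the stalks of $\mu hom$, and which transports micro-supports by $\chi$. We have isomorphisms $H^jT(G)_p\simeq H^jT(\Phi G)_{p'}$ compatible with the quantization.

Any quantization may be used here. Indeed, two of them differ by conjugation with an invertible operator of complex order, which acts by (T3).

**(T5)** If $G$ is $\mathbb C$-constructible, then $T(G)\simeq\mathcal E_X^{\mathbb R,f}\otimes_{\mathcal D_X}T\mathcal Hom(G,\mathcal O_X)$, and $\mathcal E_X^{\mathbb R,f}$ is flat over $\mathcal D_X$. Moreover,
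$$R\Gamma(\mathbb C^*p;T(G))\simeq\mathcal E_{X,p}\otimes_{\mathcal D_{X,x}}T\mathcal Hom(G,\mathcal O_X)_x.$$

For a coherent $\mathcal D_X$-module $\mathcal M$, we put
$$S_p(\mathcal M,G):=R\mathrm{Hom}_{\mathcal D_{X,x}}(\mathcal M_x,T(G)_p).$$
By (T3), there is a spectral sequence
$$\mathrm{Ext}^i_{\mathcal E_{X,p}}\bigl(\mathcal M^\mu_p,H^jT(G)_p\bigr)\Longrightarrow H^{i+j}S_p(\mathcal M,G).\tag{2.3}$$

## 3. Null complexes

### 3.1. Definition and examples

**Definition 3.1.** An $\mathbb R$-constructible complex $G$ is *$V$-null at $p$* if $\mu hom(G,F)_p=0$ for every $F\in D^b(\mathbb C_X)$ such that $SS(F)\subset V$ near $p$. A coherent $\mathcal D_X$-module $\mathcal M$ satisfies *the condition $(N_V)$ at $p$* if $S_p(\mathcal M,G)=0$ for every such $G$.

By (T4), contact transformations preserve nullity.

**Lemma 3.2.** *If $\mathrm{Sol}^t(\mathcal M)$ is regular along $V$ at $p\in\dot T^*X$, then $\mathcal M$ satisfies $(N_V)$ at $p$.*

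**Proof.** By (T2) and a finite free resolution of $\mathcal M$, we have
$$H^jS_p(\mathcal M,G)\simeq\varinjlim_{U,\Gamma}\mathrm{Hom}(G_{U,\Gamma},\mathrm{Sol}^t(\mathcal M)[j]).$$
Apply (1.1) and exchange the inductive limits. The result is $\varinjlim_iH^j\mu hom(G,F_i)_p$, which vanishes if $G$ is $V$-null. □

**Lemma 3.3.** *Let $X=\mathbb C_s\times Y$ and $V=\{\xi_s=0\}$. Let $G=G_1\boxtimes G_2$ be a product of $\mathbb R$-constructible complexes, with $R\Gamma_c(\{|s|<\epsilon\};G_1)=0$ for all small $\epsilon$. Then $G$ is $V$-null at each $p\in V$ over $s=0$.*

**Proof.** By [KS1, Proposition 6.6.2], we may assume that $F$ is the pull back of a complex on $Y$. Use coordinates $(s,y;s',y')$ on $X\times X$. Up to a shift, $R\mathcal Hom(q_2^{-1}G,q_1^!F)$ is the pull back of a complex $K$ by the map which forgets $s$. This map is smooth, and it identifies the diagonal with $\Delta:=\{y=y'\}$. Hence $\mu hom(G,F)_p$ is, up to a shift, a stalk of $\mu_\Delta K$ [KS1, §4.3].

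In the formula for that stalk [KS1, Theorem 4.3.2], we may take supports of the form $\{y-y'\in\gamma\}$ for cones $\gamma$. We may take neighbourhoods of the form $\{|s'|<\epsilon\}\times U$ with $U\subset Y\times Y$. Each term of the inductive limit is then a cohomology group of
$$R\mathrm{Hom}\bigl((G_1)_{\{|s'|<\epsilon\}}\boxtimes H_1,\ g^!H_2\bigr)\simeq R\mathrm{Hom}\bigl(R\Gamma_c(\{|s'|<\epsilon\};G_1)\otimes H_1,\ H_2\bigr).$$
Here $H_1,H_2$ are complexes on $Y\times Y$, and $g$ forgets $s'$. The right hand side is $0$. □

### 3.2. Convex sets

Because (T4) concerns cohomology modules, we need complexes $G$ for which $T(G)_p$ is concentrated in one degree. The following is a version of the tempered edge of the wedge theorem (compare [An]).

**Lemma 3.4.** *Let $K\subset\mathbb C^n$ be a closed convex subanalytic set containing $0$. Suppose that some real linear form $\ell$ satisfies $\ell(z)\ge|z|$ on $K$. Then $T(\mathbb C_K)_p$ is concentrated in degree $n$ for every $p=(0;\xi)$ with $\xi\ne0$.*

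**Proof.** Let $A$ be a compact convex subanalytic set with non-empty interior. The complex $R\Gamma(\mathbb C^n;T\mathcal Hom(\mathbb C_A,\mathcal O))$ is the Dolbeault complex of the distributions supported in $A$. It is dual to the Dolbeault complex of the Whitney functions on $A$, which is exact in positive degrees [Du]. Hence it is concentrated in degree $n$, where it is the dual of the space of holomorphic Whitney functions on $A$.

Polynomials are dense in that space, by dilation and Runge approximation. So an inclusion $A_1\subset A_2$ of such sets induces an injection in degree $n$. It follows that the tempered cohomology of $\mathbb C_{A_2\setminus A_1}$ is concentrated in degree $n$. If $K$ has non-empty interior and is unbounded, we take $A_2=K\cap\{\ell\le2\eta\}$ and $A_1=A_2\cap\{\ell\ge\eta\}$, and let $\eta\to0$. Thus $T\mathcal Hom(\mathbb C_K,\mathcal O)_0$ is concentrated in degree $n$ in this case.

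Now let $K$ be general. We may assume $\mathrm{Re}\langle\xi,\cdot\rangle\ge0$ on $K$, since otherwise $p\notin SS(\mathbb C_K)$. In (T2), take $U$ with $K\cap U=K\cap\{\ell<\epsilon\}$. The closed set $(K\cap\{\ell=\epsilon\})+\Gamma$ does not contain $0$. Hence, near $0$,
$$\mathbb C_{K\cap U}*\mathbb C_\Gamma\simeq\mathbb C_{K'},\qquad K':=(K\cap\{\ell\le\epsilon\})+\Gamma.$$
The set $K'$ is unbounded and has non-empty interior. It satisfies the hypothesis of the lemma for a multiple of $\mathrm{Re}\langle\xi,\cdot\rangle+\delta\ell$ with small $\delta>0$. By (T2), $H^jT(\mathbb C_K)_p$ is an inductive limit of the groups $H^jT\mathcal Hom(\mathbb C_{K'},\mathcal O)_0$. The claim follows. □

## 4. The case of a smooth hypersurface

### 4.1. Statement

Let $\Omega\subset\dot T^*X$ be a $\mathbb C^*$-invariant open set. Let $P$ be a section of $\mathcal E_X(1)$ on $\Omega$, and put $V:=\{\sigma_1(P)=0\}$. In this section, we assume that $d\sigma_1(P)\wedge\omega$ vanishes nowhere on $V$.

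**Theorem 4.1.** *Let $\mathcal M$ be a coherent $\mathcal D_X$-module with $\mathrm{Ch}(\mathcal M)\cap\Omega\subset V$. Then $\mathcal M$ satisfies $(N_V)$ at every point of $\Omega$ if and only if $P$ is bounded on $\mathcal M^\mu$ at every point of $\Omega$.*

The "if" part follows from an argument in [KMS], which we recall. It is clear outside $V$ by (2.3). Let $p\in V$, and let $G$ be $V$-null at $p$. By (2.3), it is enough to prove $\mathrm{Ext}^i_E(N,H)=0$ for all $i$, for $H=H^jT(G)_p$, and for any finitely generated $N$ on which $P$ is bounded.

By (T4) and Lemma 2.2, we may assume $P=\partial_s$. By (2.1) and Lemma 3.2, the module $\mathcal D/\mathcal D\partial_s$ satisfies $(N_V)$. Hence $\partial_s$ is bijective on $H$. By [KO, Theorem 1.9], $N$ is a quotient of a finite direct sum of copies of $E/E\partial_s$. The operator $\partial_s$ is bounded on the kernel $N'$, and $\mathrm{Ext}^i(N,H)\simeq\mathrm{Ext}^{i-1}(N',H)$. An induction on $i$ gives the vanishing.

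In the rest of this section, we suppose that $\mathcal M$ satisfies $(N_V)$ on $\Omega$. We first prove the following.

**Proposition 4.2.** *Let $W$ be an irreducible component of $\mathrm{Ch}(\mathcal M)\cap\Omega$. Then $P$ is bounded on $\mathcal M^\mu$ at a dense set of points of $W$.*

We work near a general point $p$ of $W$, which we may move slightly whenever convenient. Let $d$ be the codimension of $W$. After a contact transformation, we have $X=\mathbb C_s\times Y$ and $\sigma_1(P)=\xi_s$. Since $W$ is involutive and contained in $V$, it is invariant under translation in $s$. So it is the product of $T^*_{\mathbb C}\mathbb C$ with a smooth conic involutive subset of $T^*Y$.

If $d<n$, then $\omega|_W$ is non-zero at $p$, because otherwise $W$ would be isotropic. By a further contact transformation of $T^*Y$, we arrive at one of the following normal forms:

- **(I)** $d<n$, the coordinates are $(x_1,\dots,x_d,y)$ with $x_1=s$, and $W=\{\xi_{x_1}=\cdots=\xi_{x_d}=0\}$.
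- **(II)** $d=n$, the coordinates are $(s,x,t)$ with $x\in\mathbb C^{n-2}$, and $W$ is the conormal bundle of $D:=\{t=0\}$.

We quantize the transformation near $\mathbb C^*p$. Let $\mathcal N$ be the transform of $\mathcal M^\mu$. By (T4) and (2.3), it has the following property.

> **(∗)** If $G$ is $V$-null at $q$, and if $T(G)_q$ is a single module $H$ up to a shift, then $R\mathrm{Hom}_{\mathcal E_q}(\mathcal N_q,H)=0$.

We have to find a point near $p$ in $W$ at which $\partial_s$ is bounded on $\mathcal N$.

### 4.2. Step 1

We consider the case (I). Let $\mathcal A\subset\mathcal E_X|_W$ be the subring of operators commuting with $x_1,\dots,x_d$. We use a standard consequence of the division theorem ([SKK, Chapter II], [Sch]). Let $\mathcal L$ be a lattice of a coherent $\mathcal E_X$-module supported in $W$. Then $\mathcal L$ is coherent over $\mathcal A(0)$, and any basis of $\mathcal L/\mathcal E_X(-1)\mathcal L$ over $\mathcal A(0)/\mathcal A(-1)$ lifts to a basis of $\mathcal L$.

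Hence, after moving $p$, the module $\mathcal N$ has an $\mathcal A$-basis $e={}^t(e_1,\dots,e_r)$ of a lattice on a connected open subset of $W$. We have
$$\partial_{x_j}e=A_je,\qquad A_j\in\mathrm{Mat}_r(\mathcal A(1)).$$
Define $B_k\in\mathrm{Mat}_r(\mathcal A)$ by $\partial_s^ke=B_ke$. It is enough to prove that the orders of the $B_k$ are bounded.

By Baire's theorem, we can choose $p$ so that the principal symbol of every non-zero matrix $B_k$ is non-zero at $p$. We translate the coordinates so that $\pi(p)=0$. We put $A:=\mathcal A_p$ and $E:=\mathcal E_{X,p}$, and we let $I\subset A$ be the left ideal generated by $x_2,\dots,x_d$ and the components of $y$.

**Lemma 4.3.** *For any $\alpha\in\mathbb C\setminus\mathbb Z$, the following operator is surjective on $(A/I)^r$:*
$$u\longmapsto s\Bigl(\frac{\partial u}{\partial s}-A_1u\Bigr)+\alpha u.$$

**Proof.** Consider the regular holonomic module
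$$\mathcal R:=\mathcal D\big/\mathcal D\,(s\partial_s+1-\alpha,\ x_2,\dots,x_d,\ y).$$
Up to a shift, it is $T\mathcal Hom(G,\mathcal O)$ for $G=G_1\boxtimes\mathbb C_{\{0\}}$. Here $G_1$ is the extension by zero of a rank one local system on $\mathbb C^*$ with non-trivial monodromy. By Lemma 3.3 and (T5), the property (∗) applies to $G$ at every point of $\mathbb C^*p$. Take a finite free resolution of $\mathcal N$ along $\mathbb C^*p$, and apply $R\Gamma(\mathbb C^*p;\cdot)$. By (T5), we obtain
$$R\mathrm{Hom}_E(\mathcal N_p,\mathcal R^\mu_p)=0.\tag{4.1}$$

The matrices $\nabla_j:=\partial_{x_j}-A_j$ commute. Their symbols are $\xi_{x_j}-\sigma_1(A_j)$, where the $\sigma_1(A_j)$ are commuting nilpotent matrices independent of $\xi_{x_1},\dots,\xi_{x_d}$. These symbols form a regular sequence. Hence the Koszul complex of the $\nabla_j$ is a free resolution of $\mathcal N_p$, and
$$\mathrm{Ext}^d_E(\mathcal N_p,E)=E^r\Big/\sum_j\nabla_jE^r\simeq A^r.$$
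Under this identification, the right action of $A$ is the usual one, and $u\cdot\partial_s=A_1u-\partial u/\partial s$. Therefore
$$u\cdot(s\partial_s+1-\alpha)=-s\Bigl(\frac{\partial u}{\partial s}-A_1u\Bigr)-\alpha u.$$
So the cokernel of the operator in the lemma is $\mathrm{Ext}^d_E(\mathcal N_p,E)\otimes_E\mathcal R_p^\mu=\mathrm{Ext}^d_E(\mathcal N_p,\mathcal R^\mu_p)$. It is $0$ by (4.1). □

By the lemma, for each $\alpha\notin\mathbb Z$ there is a matrix $u_\alpha\in\mathrm{Mat}_r(A)$ such that
$$s\Bigl(\frac{\partial u_\alpha}{\partial s}-A_1u_\alpha\Bigr)+\alpha u_\alpha\equiv1\pmod I.\tag{4.2}$$
Each $u_\alpha$ has finite order, and there are uncountably many $\alpha$. Hence there is an integer $m$ such that $u_\alpha$ has order at most $m$ for infinitely many $\alpha$.

Let $A^\circ\subset A$ be the subring of operators independent of $s$, and put $I^\circ:=I\cap A^\circ$. Write $A_1=\sum_iA_{1,i}s^i$ with $A_{1,i}\in\mathrm{Mat}_r(A^\circ)$. Define $U_k(\alpha)\in\mathrm{Mat}_r(A^\circ)\otimes_{\mathbb C}\mathbb C(\alpha)$ by
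$$U_0=\alpha^{-1},\qquad (k+\alpha)U_k=\sum_{i+j=k-1}A_{1,i}U_j\quad(k\ge1).$$
By (4.2), the $k$-th Taylor coefficient of $u_\alpha$ in $s$ is congruent to $U_k(\alpha)$ modulo $I^\circ$. Taking a Taylor coefficient does not increase the order. So the image of $U_k(\alpha)$ modulo $I^\circ+A^\circ(m)$ vanishes for infinitely many $\alpha$. This image is a rational function with values in a finite dimensional vector space. Hence it vanishes identically.

Each $U_k$ has at most a simple pole at $\alpha=0$. Let $R_k$ be its residue. The recursion shows that $R=\sum R_ks^k$ is the formal solution of $\partial R/\partial s=A_1R$ with $R_0=1$. Thus $k!\,R_k=B_k|_{s=0}$, and we obtain
$$B_k|_{s=0}\in\mathrm{Mat}_r\bigl(I^\circ+A^\circ(m)\bigr)\qquad\text{for all }k.$$

If operators are written with the functions to the right of the derivations, then $I^\circ$ consists of those whose total symbol vanishes on $\{x_2=\cdots=x_d=0,\ y=0\}$. So, if the order of $B_k$ were larger than $m$, its principal symbol would vanish at $p$. This is excluded by the choice of $p$. Hence every $B_k$ has order at most $m$, and the case (I) is finished.

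### 4.3. Step 2

We consider the case (II). By the generic position theorem, which holds for any holonomic $\mathcal E$-module [Bj, Theorem 8.6.3], there is a holonomic $\mathcal D$-module $\mathcal K$ near $\pi(p)$ with $\mathcal K^\mu\simeq\mathcal N$ near $\mathbb C^*p$. Put $\mathcal V:=\mathcal K(*D)$.

We replace $\pi(p)$ by a general point of $D$, and take it as the origin. Then $\mathrm{Ch}(\mathcal K)\subset T^*_XX\cup T^*_DX$, and $\mathcal V$ is a good meromorphic flat bundle. We recall its structure ([Mj], [Sab], [Mo]).

- After a ramification $t=z^\nu$, the formal completion of $\mathcal V$ along $D$ is a finite direct sum $\bigoplus_{\varphi\in\mathcal I}\mathcal R_\varphi\otimes e^\varphi$. Here the $\mathcal R_\varphi$ are non-zero and regular singular, and $\mathcal I\subset z^{-1}\mathcal O_D[z^{-1}]$.
- Let $v_1,\dots,v_l$ generate $\mathcal K$ over $\mathcal D$ and $\mathcal V$ over $\mathcal O(*D)$. For each $\varphi\in\mathcal I$ and each direction in the $z$-plane, there is a solution $u$ of $\mathcal K$ on the product of a polydisc and a sector around that direction, such that, for some $C$ and $b$,
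$$C^{-1}|t|^{b}\le|e^{-\varphi}|\max_i|u(v_i)|\le C|t|^{-b}.\tag{4.3}$$

We may also assume that the leading coefficients of those $\varphi$ and $\partial_s\varphi$ which are non-zero do not vanish at the origin.

We call a germ of an open set $\Sigma\subset\mathbb C_t$ at $0$ *admissible* if $\Sigma=Z_1\setminus(Z_2\cup\rho)$, where

- $Z_1$ is a closed sector with vertex $0$ and angle less than $\pi$,
- $\rho$ is an edge of $Z_1$,
- $Z_2\subset Z_1$ is a closed convex subanalytic set with $Z_2\cap\rho=\{0\}$.

Let $\mathcal K_0$ be the restriction of $\mathcal K$ to the plane $\{x=0\}$, which is non-characteristic.

**Lemma 4.4.** *Let $\Sigma$ be admissible, and let $S\subset\mathbb C_s$ be an open sector with vertex $0$ and angle less than $\pi$. Any germ at the origin of a tempered solution of $\mathcal K_0$ on $S\times\Sigma$ extends to a germ of a tempered solution on $\mathbb C\times\Sigma$.*

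**Proof.** Let $Z_0\subset\mathbb C_s$ be a closed ray or a closed sector of angle less than $\pi$, with vertex $0$. Let $Z$ be one of $Z_1$, $Z_2$, $\rho$, $\{0\}$. Put $G:=\mathbb C_{Z_0\times\{0\}\times Z}$.

For $q\in\mathbb C^*p$, Lemmas 3.3 and 3.4 and the property (∗) give $S_q(\mathcal K,G)=0$. For any other non-zero covector $q$ at the origin, we have $\mathcal K_q^\mu=0$, and the same vanishing holds by (2.3). We also have $(D'G)_0=0$ because of the factor $Z_0$. By (T1), we obtain
$$R\mathcal Hom_{\mathcal D}\bigl(\mathcal K,T\mathcal Hom(G,\mathcal O)\bigr)_0=0.\tag{4.4}$$

The set $\mathbb C\setminus S$ is obtained by successively gluing closed convex sectors along rays. The sheaf $\mathbb C_\Sigma$ is obtained from the four sheaves $\mathbb C_Z$ by exact sequences. Hence (4.4) holds for $G=\mathbb C_{(\mathbb C\setminus S)\times\{0\}\times\Sigma}$.

The functor $T\mathcal Hom(\cdot,\mathcal O)$ commutes, up to a shift, with the push-forward by a closed immersion [KS2]. By adjunction, (4.4) therefore holds for $\mathcal K_0$ and $\mathbb C_{(\mathbb C\setminus S)\times\Sigma}$ on $\{x=0\}$. This implies the claim. □

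**Lemma 4.5.** *Let $\psi$ be a non-zero polynomial in $z^{-1}$ without constant term. There are admissible sets $\Sigma$ of arbitrarily small angle, with a branch of $z$, such that $\mathrm{Re}\,\psi<0$ on $\Sigma$ and $\mathrm{Re}\,\psi=0$ on one of the two boundary arcs of $\Sigma$.*

**Proof.** If $\psi$ is a monomial, a straight sector is enough. Otherwise, write $\psi=at^{-k}+a't^{-k'}+\cdots$ with $k>k'>0$ and $aa'\ne0$. The zeros of $\mathrm{Re}(ae^{-ik\theta})$ are $\theta_j=\theta_0+j\pi/k$ for $j\in\mathbb Z$. The numbers $a'e^{-ik'\theta_j}$ are obtained by successive rotations through the angle $\pi k'/k\in(0,\pi)$. So we can choose $j$ with $\mathrm{Re}(a'e^{-ik'\theta_j})<0$. Then $\mathrm{Re}\,\psi<0$ on the ray $\arg t=\theta_j$ near $0$.

In a narrow sector around this ray, the set $\{\mathrm{Re}\,\psi=0\}$ is an arc $C$, across which $\mathrm{Re}\,\psi$ changes sign. It is the graph over the ray of a convergent Puiseux series $\lambda w^{1+k-k'}+\cdots$ with $\lambda\ne0$, where $w$ is the coordinate along the ray. Hence the side of $C$ which does not contain the ray is convex near $0$. That is the side where $\mathrm{Re}\,\psi>0$.

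Let $Z_1$ be a narrow closed sector around the ray, and let $Z_2$ be the closure of $Z_1\cap\{\mathrm{Re}\,\psi>0\}$ near $0$. Let $\rho$ be the edge of $Z_1$ on the other side. Then $\Sigma=Z_1\setminus(Z_2\cup\rho)$ has the required property. □

**Lemma 4.6.** *We have $\partial_s\varphi=0$ for every $\varphi\in\mathcal I$.*

**Proof.** Suppose $\partial_s\varphi\neq0$, and put $\psi:=\varphi|_{s=0,\,x=0}$. By the choice of the origin, we have $\psi\ne0$ and
$$\varphi(s,0,t)-\psi(t)=s\,t^{-\kappa}\bigl(\beta+o(1)\bigr)\qquad((s,t)\to0)$$
for some $\kappa>0$ and $\beta\ne0$. Take a narrow $\Sigma$ as in Lemma 4.5. We can choose a narrow open sector $S$ and $c>0$ such that, for $t\in\Sigma$ near the origin,
$$\mathrm{Re}(\varphi-\psi)\le0\quad(s\in S),\qquad \mathrm{Re}(\varphi-\psi)\ge c|s||t|^{-\kappa}\quad(s\in-S).$$

Let $u$ be a solution as in (4.3), restricted to $\{x=0\}$. It is tempered on $S\times\Sigma$. By Lemma 4.4 and the uniqueness of analytic continuation, it is tempered on $\mathbb C\times\Sigma$ near the origin.

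Fix a small $s\in-S$ and a large integer $h$. Let $t\in\Sigma$ tend to $0$ at distance $|t|^h$ from the boundary arc on which $\mathrm{Re}\,\psi=0$. Then $\mathrm{Re}\,\psi(t)$ is bounded, and the distance from $t$ to $\partial\Sigma$ is $|t|^h$. By (4.3), $\max_i|u(v_i)|$ is at least a constant multiple of $|t|^b\exp(c|s||t|^{-\kappa})$. This contradicts temperedness. □

Choose logarithmic lattices in the $\mathcal R_\varphi$. By Lemma 4.6, they give a formal lattice $\widehat L$ stable under $\partial_s$. The modules $\mathcal V_0\cap t^{-m}\widehat L$ are finitely generated over $\mathcal O_{X,0}$ by faithful flatness. They are stable under $\partial_s$, and they exhaust the stalk $\mathcal V_0$. Hence each germ of $\mathcal V$ is annihilated by a monic polynomial in $\partial_s$ with holomorphic coefficients.

The kernel of $\mathcal K\to\mathcal V$ has its characteristic variety in $T^*_DX$. So it is a direct sum of copies of $\mathcal O(*D)/\mathcal O$, and it has the same property. Then so does $\mathcal K$. By Lemma 2.2, $\partial_s$ is bounded on $\mathcal N_p$. The proof of Proposition 4.2 is finished. □

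### 4.4. Step 3

We finish the proof of Theorem 4.1 by a descending induction on the codimension $d$ of $\mathrm{Ch}(\mathcal M)\cap\Omega$. There is nothing to prove if this set is empty.

Put $\mathcal M':=\mathcal M^{(d+1)}$ and $\mathcal M'':=\mathcal M/\mathcal M'$. By Proposition 4.2 and Lemma 2.3, $P$ is bounded on $(\mathcal M'')^\mu$ at every point of $\Omega$. By the "if" part, $\mathcal M''$ satisfies $(N_V)$ on $\Omega$. Since $\mathcal M$ satisfies $(N_V)$, so does $\mathcal M'$. By the inductive assumption, $P$ is bounded on $(\mathcal M')^\mu$. Then it is bounded on $\mathcal M^\mu$ by Lemma 2.2. □

## 5. Proof of the main results

### 5.1. Proof of Theorem 1.1

Regularity along $V$ is an open condition, and it is invariant under $\mathbb R_{>0}$. By the compactness of the circle, it holds on a $\mathbb C^*$-invariant neighbourhood of $\mathbb C^*p$. There we have $\mathrm{Ch}(\mathcal M)=SS(\mathrm{Sol}^t\mathcal M)\subset V$. By Lemma 2.2 (3), it is enough to prove that a given $P\in\mathcal J_{V,p}$ is bounded on $\mathcal M^\mu_p$.

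We put
$$X':=\mathbb C_s\times X,\qquad\mathcal M':=\mathcal O_{\mathbb C}\boxtimes\mathcal M,\qquad P':=\partial_s+P,\qquad p':=((0;0),p).$$
The hypersurface $V':=\{\xi_s+\sigma_1(P)=0\}$ satisfies the assumption of §4.1 near $\mathbb C^*p'$, and it contains $T^*_{\mathbb C}\mathbb C\times V$. By (2.1), $\mathrm{Sol}^t(\mathcal M')$ is regular along $V'$ on a $\mathbb C^*$-invariant neighbourhood of $p'$. By Lemma 3.2 and Theorem 4.1, $P'$ is bounded on $N':=(\mathcal M')^\mu_{p'}$.

For $u\in\mathcal M^\mu_p$, we have $(P')^k(1\boxtimes u)=1\boxtimes P^ku$. These elements lie in one lattice of $N'$. Hence they lie in $\sum_{i=1}^r\mathcal E_{X'}(0)_{p'}(1\boxtimes u_i)$ for some $u_i\in\mathcal M^\mu_p$. Applying the map $N'\to N'/sN'\simeq\mathcal M^\mu_p$, we obtain
$$P^ku\in\sum_{i=1}^r\mathcal E_X(0)_p\,u_i\qquad\text{for all }k.$$
By the Noetherian property, $P$ is bounded. □

### 5.2. Proof of Theorem 1.2

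We use a dummy variable, as in [KK]. Let $\iota:X\to X\times\mathbb C_t$ be as in §2.1, and let $p:=(x,0;0,dt)$. Put $E:=\mathcal E_{X\times\mathbb C,p}$ and $V':=V\times T^*_0\mathbb C$. By (2.1) and Theorem 1.1, the module $N:=(\iota_\dagger\mathcal M)^\mu_p$ has a lattice $L$ stable under $\mathcal J_{V',p}$. We define a filtration of $\mathcal M_x$ by
$$F_k:=\{u\in\mathcal M_x\mid u\boxtimes\delta(t)\in E(k)L\}.$$
It is exhaustive and compatible with the order filtration of $\mathcal D_{X,x}$. Suppose that $Q\in\mathcal D_{X,x}$ has order at most $l$ and that $\sigma_l(Q)$ vanishes on $V$. Then $Q\partial_t^{1-l}\in\mathcal J_{V',p}$, and hence $QF_k\subset F_{k+l-1}$. So the ideal of $V$ annihilates $\mathrm{gr}^F\mathcal M_x$.

Let us check that $F$ is good. Let $F^0$ be the good filtration given by generators $u_i$ placed in degree $0$, and put $L^0:=\sum E(0)(u_i\boxtimes\delta(t))$. Using $\xi/\xi_t$ as fibre coordinates, we have
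$$E(k)L^0/E(k-1)L^0\simeq\mathcal O_{T^*X,(x;0)}\otimes_{\mathrm{gr}\,\mathcal D_{X,x}}\mathrm{gr}^{F^0}\mathcal M_x.$$
The natural map from $\mathrm{gr}^{F^0}_k\mathcal M_x$ to this module is injective. Indeed, the annihilator of a non-zero homogeneous element is a proper graded ideal, so it vanishes at $(x;0)$, and the extension of rings is flat.

It follows that $u\boxtimes\delta(t)\in E(k)L^0$ implies $u\in F^0_k$. Since $L\subset E(m)L^0$ for some $m$, we obtain $F_k\subset F^0_{k+m}$. The Rees ring of $\mathcal D_{X,x}$ is Noetherian, and so $F$ is good. By coherence, it extends to a good filtration near $x$ with the required property. □

### 5.3. Proof of Proposition 1.5

The annihilator of $\mathrm{gr}\,\mathcal M$ is generated by $\xi_{x_1}\xi_{x_2}$, and it is radical. Suppose that $\mathrm{Sol}^t(\mathcal M)$ is regular at $(0;0)$. Then we have a system $(F_i)$ as in (1.1), with $SS(F_i)\subset\{\xi_{x_1}\xi_{x_2}=0\}$ over a fixed neighbourhood of the origin. For small $a>0$, we put
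$$B:=\bigl\{|\mathrm{Re}\,x_j|<a,\ |\mathrm{Im}\,x_j|<a\ (j=1,2),\ -a<\mathrm{Re}\,t<0,\ |\mathrm{Im}\,t|<a\bigr\},$$
$$Z:=B\cap\{\mathrm{Re}\,x_1\ge0,\ \mathrm{Re}\,x_2\ge0\}.$$

Let $\gamma:=\mathbb R_{\le0}\times\mathbb R_{\le0}\times\{0\}$. The sets $B+\gamma$ and $(B+\gamma)\setminus Z$ are open and stable under $\gamma$, and $(w+\gamma)\cap Z$ is compact for $w\in B+\gamma$. Near $Z$, the micro-supports of the $F_i$ do not meet $\{\mathrm{Re}\,\xi_{x_1}>0,\ \mathrm{Re}\,\xi_{x_2}>0\}$. By the propagation theorem [KS1, Proposition 5.2.1], we have $R\mathrm{Hom}(\mathbb C_Z,F_i)=0$. By (1.1), the same holds for $\mathrm{Sol}^t(\mathcal M)$. Hence every tempered solution on $B\setminus Z$ extends to a tempered solution on $B$.

Consider the solution
$$u(x,t):=\int_0^\infty\exp\bigl(\sqrt\tau\,(x_1+x_2-a)+\tau t\bigr)\,d\tau\qquad(\mathrm{Re}\,t<0).$$
On $B\setminus Z$ we have $\mathrm{Re}(x_1+x_2)<a$, so that $|u|\le|\mathrm{Re}\,t|^{-1}$. Thus $u$ is tempered there.

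On the other hand, let $x_1=x_2=3a/4$ and $t=-\eta$ with small $\eta>0$. The integrand is positive, and it is at least $\exp(a^2/32\eta)$ for $a/8\eta\le\sqrt\tau\le a/4\eta$. So $u$ is not tempered on $B$, which is a contradiction. □
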